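\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath}

\newcommand{\proof}{\noindent{\bf Proof.\ }}
\newcommand{\qed}{\hfill $\square$ \bigskip}
\newcommand{\ch}{\mathrm{ch}}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{observation}[theorem]{\bf Observation}

\begin{document}

\title{Degenerate star colorings on surfaces:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mohar and \v Spacapan proved that lists of size $\lceil 1000g^{3/5}+100000\rceil$
suffice for a degenerate star coloring of any graph of Euler genus $g$. We give a
short proof of their theorem that uses neither the Lov\'asz Local Lemma nor
discharging. At most $g$ vertices are colored by a random choice followed by a few
corrections, and all other vertices are colored greedily. The proof works already
for lists of size $\lceil 270g^{3/5}+1080\rceil$.
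\end{abstract}

\section{Concepts and background}

All graphs are finite and simple. Let $f$ be a coloring of the vertices of a graph
$G$. It is {\em proper} if adjacent vertices get different colors. It is a
{\em star coloring} if it is proper and no path on four vertices is two-colored.
It is {\em degenerate} if, for each $k\ge1$, every nonempty subgraph whose vertices
lie in $k$ color classes has a vertex of degree less than $k$.

Call a nonempty subgraph an {\em obstruction} if its minimum degree is at least the
number of colors appearing on it. Thus $f$ is degenerate exactly when there is no
obstruction. A vertex has a {\em private color} if no other vertex has that color.

Given a finite {\em list} $L(v)$ of colors for every vertex $v$, a
{\em list coloring} is a coloring with $f(v)\in L(v)$ for all $v$. We write
$\ch_{sd}(G)$ for the least $k$ such that any lists of size at least $k$ allow a
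list coloring that is both degenerate and star. A surface of Euler characteristic
$2-g$ has {\em Euler genus} $g$.

Degenerate colorings go back to Borodin's work on acyclic colorings of planar graphs
\cite{Bor}. Alon, Mohar and Sanders \cite{AMS} showed that graphs of Euler genus $g$
have acyclic colorings with $O(g^{4/7})$ colors, and Albertson et al.\ \cite{ACKKR}
found star colorings with $O(g)$ colors. The main theorem of Mohar and \v Spacapan
\cite{MS} states that
\begin{equation}\label{eq:MS}
  \ch_{sd}(G)\le \lceil 1000g^{3/5}+100000\rceil
\end{equation}
for every graph $G$ embedded in a surface of Euler genus $g$. They also showed that
$\Omega(g^{3/5}/(\log g)^{1/5})$ colors may be needed, even for a star coloring
without lists.

The proof of \eqref{eq:MS} in \cite{MS} has two parts. The first extends the
$O(\Delta^{3/2})$ bound of Fertin, Raspaud and Reed \cite{FRR}, for graphs of maximum
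degree $\Delta$, from star colorings to degenerate star colorings. It applies the
Local Lemma to thirteen colored configurations. The second part contracts edges at
reducible vertices and analyzes the resulting graph by discharging.

Our purpose is to prove \eqref{eq:MS} more simply. The main point is that no bound in
terms of $\Delta$ alone is needed. In a graph with $O(g)$ edges, one already spends
$O(g^{3/5})$ private colors on the vertices of degree above $g^{2/5}$. If the other
vertices are colored at random, the expected number of bad configurations is again
only $O(g^{3/5})$. So each of them can be destroyed with one more private color, and
linearity of expectation replaces the Local Lemma. This is done in
Section~\ref{sec:random}, with three types of bad configurations. In
Section~\ref{sec:genus} an averaging argument reduces the theorem to graphs with
$O(g)$ edges. The maximum degree theorem and the lower bound of \cite{MS} are neither
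used nor reproved here.

Several ingredients come from earlier work. Private colors for vertices of large
degree are used in \cite{AMS,MS}, and pairs with many common neighbors are treated
separately in \cite{AMR,MS}. The idea of finding monochromatic sets of increasing size
inside an obstruction is from \cite{MS}. The random splitting of the colors into two
palettes appears in Dvo\v r\'ak, Esperet, Kang and Ozeki \cite{DEKO}. Our vertex
ordering is of the kind introduced by Chen and Schelp \cite{CS}. Such orderings were
applied to degenerate colorings by Kierstead et al.\ \cite{KMSYZ}, and to star list
colorings by Dvo\v r\'ak and Esperet \cite{DE}. An estimate similar to
Lemma~\ref{lem:edges} is used by Bradshaw, Clow and Xu \cite{BCX}.

\section{Probabilistic step}\label{sec:random}

We first note that private colors do no harm.

\begin{observation}\label{obs:private}
Let $f$ be a coloring of a graph $H$ in which every vertex of a set $X$ has a private
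color. If $f$ is a degenerate star coloring on $H-X$, then it is one on $H$.
\end{observation}

\proof
Clearly $f$ is proper. A two-colored path on four vertices uses each of its colors
twice, so it avoids $X$. Deleting a vertex of $X$ from an obstruction removes one
color and lowers the minimum degree by at most one, so it leaves an obstruction.
Hence an obstruction in $H$ would yield one in $H-X$.
\qed

We need Hoeffding's inequality \cite{Hoe}: if $Z$ is the number of heads in $\ell$
independent fair coin tosses and $a>0$, then
$\Pr(|Z-\ell/2|\ge a)\le 2e^{-2a^2/\ell}$.

\begin{theorem}\label{thm:small}
Let $t\ge1$ be real, and let $H$ have at most $t^5$ vertices and at most $t^5$ edges.
If all lists have size at least $30t^3$, then $H$ has a degenerate star list coloring
in which every vertex of degree greater than $t^2$ has a private color.
\end{theorem}

\proof
Put $q=10t^3$.

\medskip\noindent
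{\sc Claim 0:} Some colors can be declared {\em reserved} so that every list contains
at least $q$ reserved and at least $q$ unreserved colors.

\medskip\noindent
{\em Proof:} Reserve each color independently with probability $1/2$. By Hoeffding's
inequality with $a=\ell/6$, a list of size $\ell\ge3q$ fails the requirement with
probability at most $2e^{-\ell/18}\le 2e^{-5t^3/3}$. Since $t^3\le e^{t^3-1}$, the
probability that some list fails is at most $2t^5e^{-5t^3/3}\le 2e^{-5/3}<1$.
\qed

Let $U$ be the set of vertices of degree greater than $t^2$, so that $|U|\le 2t^3$.
Put $F=H-U$. Below, neighbors are taken in $F$, and $N(S)$ is the set of vertices with
a neighbor in $S$. The number of two-edge paths in $F$ is
\[
  \sum_{v\in V(F)}\binom{\deg_F(v)}{2}\le \frac{t^2}{2}\cdot 2t^5=t^7 .
\]
Call a pair of vertices of $F$ {\em close} if they are adjacent or have more than $t$
common neighbors. There are at most $t^5+t^7/t\le 2t^6$ close pairs.

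Give each vertex $v$ of $F$, independently, a uniformly random unreserved color $f(v)$
from its list. The following configurations in $F$ are called {\em bad}.

\begin{itemize}
\item[(A)] A monochromatic close pair.
\item[(B)] A subtree with three edges, both sides of whose bipartition are
monochromatic.
\item[(C)] A triple $(Y,S,T)$ of disjoint sets, each of them monochromatic, such that
$Y$ is a pair with a common neighbor, $S\subseteq N(Y)$, $|S|=3$,
$T\subseteq N(S)$, and either
\begin{itemize}
\item[(i)] $|T|=4$, or
\item[(ii)] $|T|=3$ and $T$ contains a common neighbor of a pair in $S$ that is not
close.
\end{itemize}
\end{itemize}

\noindent
{\sc Claim 1:} The expected number of bad configurations is less than $t^3$.

\medskip\noindent
{\em Proof:} A given set of $s$ vertices is monochromatic with probability at most
$q^{1-s}$, and these events are independent for disjoint sets.

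A three-edge tree arises by attaching an edge to a two-edge path, so there are at most
$t^7\cdot 3t^2$ such trees. In (C) there are at most $t^7$ choices for $Y$, and then at
most $(2t^2)^3$ for $S$. Given these, there are at most $(3t^2)^4$ choices for $T$ in
case (i). In case (ii) there are at most $3t$ choices for the common neighbor and at
most $(3t^2)^2$ for the rest of $T$. This gives the following upper bounds.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|c|}
\hline
Type & A & B & C(i) & C(ii)\\
\hline
Number of candidates & $2t^6$ & $3t^9$ & $648t^{21}$ & $216t^{18}$\\
\hline
Probability of being bad & $q^{-1}$ & $q^{-2}$ & $q^{-6}$ & $q^{-5}$\\
\hline
\end{tabular}
\end{center}

\noindent
The expectation is therefore at most
$\bigl(\frac{2}{10}+\frac{3}{10^2}+\frac{648}{10^6}+\frac{216}{10^5}\bigr)t^3<t^3$.
\qed

Fix a coloring $f$ with fewer than $t^3$ bad configurations. Let $X$ consist of $U$
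together with one vertex from each bad configuration. Then $|X|<3t^3$, and no bad
configuration lies in $H-X$.

\medskip\noindent
{\sc Claim 2:} On $H-X$, the coloring $f$ is a degenerate star coloring.

\medskip\noindent
{\em Proof:} It is proper because (A) does not occur. Because (B) does not occur,
\begin{equation}\label{eq:two}
  \mbox{every connected two-colored subgraph of $H-X$ has at most two edges.}
\end{equation}
In particular, $f$ is a star coloring. Suppose that $Q\subseteq H-X$ is an obstruction
with $k$ colors. Then $k\ge2$, and all degrees in $Q$ are at least $k$. We find a
configuration of type (C) in $Q$ by using the pigeonhole principle three times.

A vertex of $Q$ has at least $k$ neighbors in $Q$, and they use at most $k-1$ colors.
So it has a monochromatic pair $Y=\{y,z\}$ of neighbors in $Q$.

At least $2k$ edges of $Q$ lead from $Y$ to the other $k-1$ color classes, so three of
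them lead to the same class. If two of the three had a common end in that class, then
all three would form a connected subgraph, contrary to \eqref{eq:two}. Their ends thus
form a set $S=\{u,v,w\}$ of size three. Two of the three edges meet in $Y$, so we may
assume that $u$ and $v$ are both adjacent to $y$.

By \eqref{eq:two}, $y$ is the only neighbor of color $f(y)$ that $u$ or $v$ has in $Q$,
and $w$ has at most two neighbors of this color. Hence at least $3k-4>3(k-2)$ edges of
$Q$ lead from $S$ to the $k-2$ color classes that contain neither $Y$ nor $S$. Four of
them lead to the same class. Let $T$ be the set of their ends in that class.

If $|T|=4$, then $(Y,S,T)$ is of type C(i). Otherwise two of the four edges join a
vertex $p\in T$ to a pair $P\subset S$. By \eqref{eq:two}, the other two edges avoid
$P\cup\{p\}$. They both start at the third vertex of $S$, and so $|T|=3$. The pair $P$
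is monochromatic, hence not close, and $(Y,S,T)$ is of type C(ii). Both cases
contradict the choice of $X$.
\qed

Since $|X|<q$, we can give the vertices of $X$ pairwise different reserved colors from
their lists, while keeping $f$ on $H-X$. These colors are private and $U\subseteq X$,
so Observation~\ref{obs:private} completes the proof.
\qed

\section{Graphs of Euler genus $g$}\label{sec:genus}

In this section $G=(V,E)$ is embedded in a surface of Euler genus $g$. We use the
embedding only through a standard consequence of Euler's formula (see \cite{MT}): every
simple minor of $G$ with $r$ vertices has at most $3(r+g)$ edges.

For $R\subseteq V$, let $G_R$ be the graph on $R$ in which two vertices are adjacent if
they are adjacent in $G$ or have a common neighbor in $V\setminus R$. Call $R$
{\em good} if every vertex of $V\setminus R$ has at most $12$ neighbors in $R$.

\begin{lemma}\label{lem:edges}
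If $R$ is good, then $G_R$ has at most $18(|R|+g)$ edges.
\end{lemma}

\proof
Delete the edges of $G$ that have no end in $R$, and then the isolated vertices outside
$R$. Contract each remaining vertex outside $R$ into one of its neighbors, chosen
uniformly at random, and remove parallel edges. The result is a simple minor $M$ of $G$
with vertex set $R$. An edge $xy$ of $G_R$ belongs to $M$ if $xy\in E$, and also if a
common neighbor outside $R$ is contracted into $x$ or $y$. So it belongs to $M$ with
probability at least $2/12$. Taking expectations gives
$\frac16|E(G_R)|\le 3(|R|+g)$.
\qed

\begin{lemma}\label{lem:order}
Let $n=|V|$ and $r=\min\{n,g\}$. The vertices can be ordered as $v_1,\dots,v_n$ so that
the sets $R_i=\{v_1,\dots,v_i\}$ have the following properties. The graph $G_{R_r}$ has
at most $36g$ edges, and for each $i>r$ the vertex $v_i$ has degree at most $12$ in
$G[R_i]$ and at most $935$ in $G_{R_i}$.
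\end{lemma}

\proof
We build the ordering backwards, starting from the good set $R_n=V$. Suppose that $R_i$
is good and $i>g$. The degree sum of $G[R_i]$ is at most $6(i+g)<12i$, so fewer than
$12i/13$ vertices have degree at least $13$ there. By Lemma~\ref{lem:edges}, the degree
sum of $G_{R_i}$ is at most $36(i+g)<72i$, so fewer than $i/13$ vertices have degree at
least $936=13\cdot72$ there. Let $v_i$ be a vertex of $R_i$ that is of neither kind.
Then $R_{i-1}=R_i\setminus\{v_i\}$ is good as well.

On reaching $R_r$, order it arbitrarily. By Lemma~\ref{lem:edges}, $G_{R_r}$ has at most
$18(r+g)\le36g$ edges.
\qed

We can now prove \eqref{eq:MS}, with smaller constants.

\begin{theorem}\label{thm:genus}
Every simple graph $G$ embedded in a surface of Euler genus $g$ satisfies
$\ch_{sd}(G)\le\lceil 270g^{3/5}+1080\rceil$.
\end{theorem}

\proof
Let lists of this size be given. Order the vertices as in Lemma~\ref{lem:order}, and put
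$R=R_r$, $H=G_R$ and $t=(36g)^{1/5}$. Since $36^3<9^5$, we have $t^3\le 9g^{3/5}$. Let
$U$ be the set of vertices of degree greater than $t^2$ in $H$, so that $|U|\le2t^3$.

If $g=0$, then $R$ is empty. Otherwise $t\ge1$, the graph $H$ has at most $t^5$ vertices
and at most $t^5$ edges, and the lists have size at least $30t^3$. By
Theorem~\ref{thm:small}, $H$ has a degenerate star list coloring $f$ in which the
vertices of $U$ have private colors. Note that $G[R]$ is a subgraph of $H$.

From now on, neighbors are taken in $G$ unless stated otherwise. For $u\in V$ define
\[
B(u)=\begin{cases}
  \mbox{the set of earlier neighbors of $u$}, & u\notin R,\\
  \mbox{the set of neighbors of $u$ in $R$}, & u\in R\setminus U,\\
  \emptyset, & u\in U.
\end{cases}
\]
In every case $|B(u)|\le 12+t^2$. Color $v_{r+1},\dots,v_n$ in this order, choosing
$f(v_i)\in L(v_i)$ different from the colors of
\begin{itemize}
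\item[(a)] the neighbors of $v_i$ in $G_{R_i}$,
\item[(b)] the vertices of $B(u)$, for every earlier neighbor $u$ of $v_i$, and
\item[(c)] the vertices of $U$.
\end{itemize}
All these vertices precede $v_i$. As $t=0$ or $t\ge1$, their number is at most
\[
  935+12(12+t^2)+2t^3\le 1079+14t^3\le 1079+126g^{3/5},
\]
so a color is always available. By (c), the colors on $U$ remain private.

\medskip\noindent
{\sc Claim:} For $i>r$, the vertex $v_i$ and its earlier neighbors have pairwise
different colors.

\medskip\noindent
{\em Proof:} By (a), the color of $v_i$ differs from those of its earlier neighbors. Let
$v_h$ and $v_j$ be two of them, with $h<j<i$. If $j\le r$, then their common neighbor
$v_i$ makes them adjacent in $H$, where $f$ is proper. If $j>r$, then it makes them
adjacent in $G_{R_j}$, and rule (a) for $v_j$ applies.
\qed

No obstruction lies in $G[R]$. If a subgraph with $k$ colors has a vertex outside $R$,
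then its last vertex has degree at most $k-1$ in it, by the Claim. Hence $f$ is
degenerate, and in particular proper.

Finally, suppose that $abcd$ is a path with $f(a)=f(c)$ and $f(b)=f(d)$. It avoids $U$,
whose colors are private, and it does not lie in $G[R]$. If $b,c\in R$, we may reverse
the path if necessary so that $d\notin R$. If $b$ and $c$ are not both in $R$, we may
reverse it if necessary so that $b$ precedes $c$. Then $c\notin R$, and the Claim
applied to $c$ shows that $d$ comes after $c$. In both cases $d\notin R$, the vertex $c$
is an earlier neighbor of $d$, and $b\in B(c)$. Rule (b) for $d$ now gives
$f(d)\ne f(b)$, a contradiction. Thus $f$ is also a star coloring.
\qed

\end{document}
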